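\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\res}{\mathrm{res}}
\newcommand{\gys}{\mathrm{gys}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\wDM}{{}^{w}DM}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{subsection}
\renewcommand{\theequation}{\thesubsection.\Alph{equation}}

\title[The intersection complex of a threefold]{The motivic intersection complex of a threefold as a summand of a resolution}
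\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rastogi and Vaish proved that the weight truncation $EM^F_X$ attached to a threefold $X$ in characteristic zero is a Chow motive, and is the motivic intersection complex in the strong sense of Wildeshaus. We give a short proof, which exhibits $EM^F_X$ as a direct summand of the motive of a resolution. The geometric input is one sum-of-squares identity on the exceptional divisor. The proof needs neither realizations of motivic sheaves nor the decomposition theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} Beilinson's conjectures \cite{Bei} predict an abelian category of mixed motivic sheaves on each variety $X$, whose simple objects lift intersection complexes. So far only its expected derived category $DM(X)$ has been constructed \cite{Ayo,CD}. This category has the six operations, and it has a weight structure whose heart consists of the Chow motives over $X$ \cite{Bon,Heb}. Wildeshaus \cite{Wil} used the weight structure to say what a motivic intersection complex should be: a Chow motive which restricts to the unit on a regular dense open set, and whose endomorphisms are determined by that restriction.

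\subsection{} For a threefold, Vaish \cite{Vai} lifted one of S.~Morel's weight truncations \cite{Mor} to a functor $w_{\le F}$ on a subcategory of $DM(X)$. This gives a canonical candidate $EM^F_X=w_{\le F}j_*1_U$, where $j:U\hookrightarrow X$ is regular, open and dense. The definition does not show that the candidate is pure. That was proved by Rastogi and Vaish \cite{RV}, and the purpose of this article is to give a simpler proof of their theorem.

\begin{theorem}[see \ref{endomorphisms} and \ref{main}]\label{intro main}
Let $k$ be a field of characteristic $0$ and $X$ an irreducible $k$-variety of dimension $3$.
\begin{enumerate}[(i)]
\item The motive $EM^F_X\in DM^{coh}_{3,dom}(X)$ has weight $0$ in Bondarko's sense; that is, it is a Chow motive over $X$.
\item If $j:U\hookrightarrow X$ is a non-empty regular open subscheme, then $j^*EM^F_X\cong 1_U$, and restriction $\End(EM^F_X)\to\End(1_U)$ is bijective.
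\end{enumerate}
Thus $EM^F_X$ is the motivic intersection complex of $X$ in the sense of \cite{Wil}.
\end{theorem}

\subsection{} Part (ii) is formal. For part (i), take a resolution $\pi:Y\to X$ and put $M=\pi_*1_Y$. We show that the identity of $EM^F_X$ factors through $M$. The two morphisms needed come from two summands of $M$.

\begin{proposition}[see \ref{two summands}]
There are direct summands $P$ and $Q$ of $M$, with complements supported on the singular locus, such that $P$ lies in $\wDM^{\le F}(X)$ and the cone of $Q\to j_*1_U$ lies in $\wDM^{>F}(X)$.
\end{proposition}

Orthogonality then supplies the outer arrows in
\[
EM^F_X\longrightarrow Q\longrightarrow M\longrightarrow P\longrightarrow EM^F_X
\]
and forces the composite to be the identity. We do not have to identify $P$ or $Q$, and $Q$ is just the dual of $P$. So only $P$ has to be constructed.

\subsection{} Three things can prevent $M$ from lying in $\wDM^{\le F}(X)$: the $h^2$ of the generic fibres of divisors contracted to curves, and the $h^3$ and $h^4$ of divisors contracted to points. We obtain $P$ by splitting these off. Each is a Tate twist of an $h^0$ or an $h^1$, so the splitting comes down to the non-degeneracy of an intersection form on holomorphic forms of degree $0$ or $1$. If $L=-\sum a_iD_i$ is a relatively ample divisor supported over the singular locus, then in all three cases the form can be written as
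\[
-\sum_i a_i\|\beta_i\|^2_L-\sum_{\{i,j\}}a_ia_j\|\beta_i-\beta_j\|^2_{D_i\cap D_j},
\]
which is visibly negative definite (see \ref{negativity}).

\subsection*{Relationship with known work}
\begin{itemize}
\item Theorem \ref{intro main} is due to Rastogi and Vaish \cite{RV}, and the short argument for part (ii) given below is theirs. For part (i) they first construct the intersection complex away from finitely many points, using Kimura finiteness and Wildeshaus's intermediate extensions. They treat the remaining points with a refined $t$-structure, a comparison of several realization functors, the purity of the classical intersection complex, and weight conservativity for abelian motives. None of these is used here. The only trace of conservativity is the classical fact that cohomology detects endomorphisms of $h^0$ and $h^1$. From \cite{Vai} we take only the construction of $w_{\le F}$ and $EM^F_X$, which is needed to state the theorem.

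\item The closest precedent for the splitting is the work of M\"uller-Stach and Saito \cite{MSS}. They construct relative Chow--K\"unneth projectors for projective morphisms from smooth quasi-projective complex threefolds, starting from the decomposition theorem and mixed Hodge modules. The idea of splitting off those pieces of the exceptional divisor whose endomorphisms are visible in cohomology appears there. For surfaces, the corresponding splitting is in \cite{Wil}.

\item The three intersection forms of \ref{negativity} are those studied over $\C$ by de Cataldo and Migliorini \cite{dCM}. They prove non-degeneracy in degree $3$ through the Hodge--Riemann relations on the ambient projective threefold, and they obtain a motive modulo homological equivalence for intersection cohomology. Our computation takes place on the exceptional divisor alone. It is the familiar completion of squares behind Mumford's negativity theorem \cite{Mum} and Zariski's lemma, with holomorphic forms in place of numbers.
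\end{itemize}

\subsection*{Outline} Section 2 collects standard facts on $t$-structures, Chow motives and motivic sheaves. Section 3 recalls the definition of $EM^F_X$ and proves the negativity statement. Section 4 constructs $P$ and $Q$ and deduces the theorem.

\subsection*{Notation} All fields have characteristic $0$, and all motives have rational coefficients. A variety is a reduced separated scheme of finite type over $k$; it need not be normal, quasi-projective or geometrically irreducible. We put $N\{r\}=N(r)[2r]$, so that $1\{-1\}$ is the Lefschetz motive. We write $\langle\mathcal S\rangle$ for the thick subcategory generated by $\mathcal S$, that is, the smallest triangulated subcategory which contains $\mathcal S$ and is closed under summands. A point $s\in X$ is identified with the morphism $\Spec k(s)\to X$, and $t(s)$ is the dimension of its closure.

\section{Preliminaries}

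\subsection{Preliminaries on \texorpdfstring{$t$}{t}-structures}
The $t$-structures in this article are invariant under shifts. Such a structure on a triangulated category is a pair $(\mathcal D^{\le},\mathcal D^{>})$ of thick subcategories with $\Hom(\mathcal D^{\le},\mathcal D^{>})=0$, such that every object $N$ sits in a triangle $w_{\le}N\to N\to w_{>}N\to$ with $w_{\le}N\in\mathcal D^{\le}$ and $w_{>}N\in\mathcal D^{>}$.

\begin{lemma}\label{lifting}
If $A\in\mathcal D^{\le}$ and the cone of $N'\to N$ lies in $\mathcal D^{>}$, then $\Hom(A,N')\to\Hom(A,N)$ is bijective.
\end{lemma}

\begin{proof}
The functor $\Hom(A,-)$ kills every shift of the cone.
\end{proof}

\subsection{Chow motives}

\begin{para}\label{murre}
Let $V$ be smooth and projective of pure dimension $d\le2$ over a field $K$, and let $H^*(V)$ be its algebraic de Rham cohomology. The cohomological Chow motive of $V$ has a decomposition $h(V)=\bigoplus_{q=0}^{2d}h^q(V)$, where $h^q(V)$ has cohomology $H^q(V)$, with the following properties (Murre \cite{Mur}; see \cite[\S\S1, 3, 4]{Sch}).
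\begin{enumerate}[(a)]
\item $h^q(V)^\vee\cong h^{2d-q}(V)\{d\}$, and $h^{2d-p}(V)\cong h^p(V)\{p-d\}$ for $0\le p<d$.
\item Let $V_0=\Spec H^0(V,\mathcal O_V)$. Pull-back $h(V_0)\to h(V)$ is the inclusion of $h^0(V)$, and push-forward $h(V)\to h(V_0)\{-d\}$ is the projection onto $h^{2d}(V)$.
\item $\End(h^0(V))=CH^0(V_0\times_KV_0)_\Q$ and $\End(h^1(V))=\End(\Pic^0_{V/K})_\Q$. In particular these are finite-dimensional $\Q$-algebras, acting faithfully on $H^0(V)$ and $H^1(V)$ respectively.
\end{enumerate}
\end{para}

\begin{lemma}\label{detect}
Let $0\le p<d\le2$. A morphism $h^p(V)\{p-d\}\to h^{2d-p}(V)$ which is injective on cohomology is an isomorphism.
\end{lemma}

\begin{proof}
By (a) we may regard it as an element $\phi$ of $\End(h^p(V))$, where $p\le1$. If $\phi\psi=0$, then $\psi$ acts as zero on $H^p(V)$, so $\psi=0$ by (c). An element of a finite-dimensional algebra which is not a left zero divisor is a unit.
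\end{proof}

\subsection{Motivic sheaves}

\begin{para}\label{DM}
We write $DM(X)$ for the pseudo-abelian triangulated category of constructible Beilinson motives \cite[\S\S14--15]{CD}. We use the six operations, localization triangles, proper base change, purity, continuity, and invariance under nilpotent thickenings. Over a field, $DM(K)$ contains the Chow motives as a full tensor subcategory.

For $g:V\to X$ proper, put $h_X(V)=g_*1_V$. Its stalk $s^*h_X(V)$ is the motive $h(V_s)$ of the fibre. If $V$ is regular, then $h_X(V)$ and all its direct summands have weight $0$ \cite{Bon,Heb}.

The costalk at $s$ is $s^!=\eta^*i^!$, where $i:T\hookrightarrow X$ is any dense open subscheme of the reduced closure of $s$, and $\eta:\Spec k(s)\to T$ is its generic point.
\end{para}

\begin{para}\label{gysin}
Let $g:V\to W$ be an $X$-morphism between equidimensional smooth $k$-schemes which are proper over $X$. In our applications $g$ is a closed immersion or a projective morphism onto a curve. There are restriction and Gysin morphisms
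\[
\res_g:h_X(W)\to h_X(V),\qquad \gys_g:h_X(V)\{\dim V-\dim W\}\to h_X(W),
\]
and we use the same names for their twists. Gysin morphisms commute with transversal base change, and in particular with passage to generic fibres. If $g$ is the inclusion of a divisor, then $\res_g\circ\gys_g$ is multiplication by the first Chern class of the normal bundle. For smooth projective varieties over a field, $\res_g$ and $\gys_g$ are the usual pull-back and push-forward correspondences. See \cite[\S\S3--4]{DJK} and \cite{Jin}.
\end{para}

\begin{para}\label{duality}
Let $a:X\to\Spec k$ be the structure morphism and $\DD_X=\underline{\Hom}(-,a^!1_k)$. The functor $\DD$ commutes with proper direct images, and $i^!\DD_X=\DD_Ti^*$ for $i:T\to X$. For $T$ smooth of pure dimension $t$ we have $\DD_T=\underline{\Hom}(-,1_T\{t\})$. Hence
\begin{equation}\label{eq:dual}
\DD_Xh_X(V)\cong h_X(V)\{\dim V\},\qquad s^!\DD_XN\cong(s^*N)^\vee\{t(s)\}
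\end{equation}
for $V$ as in \ref{gysin} and $N\in DM(X)$. For the second formula, choose $T$ smooth in the definition of $s^!$, and use that $\eta^*$ commutes with internal Hom of constructible motives \cite[\S4.3]{CD}.
\end{para}

\begin{lemma}\label{curve}
Let $c:C\to X$ be a finite morphism with $C$ smooth of pure dimension $1$. An endomorphism of $N=h_X(C)$ is invertible if its stalks at the generic points of $c(C)$ are invertible.
\end{lemma}

\begin{proof}
By continuity the endomorphism is invertible outside a finite set of closed points $i:\Sigma\hookrightarrow X$. Let $W=c^{-1}(\Sigma)_{red}$. Base change and purity give $i^*N=h_\Sigma(W)$ and $i^!N=h_\Sigma(W)\{-1\}$. Motivic cohomology of a field vanishes in negative weight, so $\Hom(N,i_*i^!N[l])=\Hom(i^*N,i^!N[l])=0$ for all $l$. By localization, $\End(N)\to\End(N|_{X\setminus\Sigma})$ is an isomorphism of rings.
\end{proof}

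\section{Weight truncations and the exceptional divisor}

From now on $X$ is an irreducible variety of dimension $3$.

\subsection{Morel's weight truncations}
We recall the construction of \cite[Corollary 3.2.7, Proposition 3.3.5 and \S4.2]{Vai}.

\begin{para}\label{field}
For a field $K$ and $m\in\{0,1,2\}$ there are thick subcategories $\wDM^{\le m}(K)$ and $\wDM^{>m}(K)$ of $DM(K)$, with no non-zero morphisms from the first to the second. They are generated by Chow--K\"unneth summands and their twists. All we need is that, for $V$ as in \ref{murre},
\begin{equation}\label{eq:generators}
\begin{aligned}
h^q(V)&\in\wDM^{\le m}(K)&&\text{if }q\le m,\\
h^q(V)\{-r\}&\in\wDM^{>m}(K)&&\text{if }r\ge0\text{ and }q+2r>m.
\end{aligned}
\end{equation}
\end{para}

\begin{para}\label{base}
Let $DM^{coh}_{3,dom}(X)$ be the thick subcategory generated by the motives $h_X(V)(-r)$, where $r\ge0$ and $V$ is connected, smooth over $k$ and projective over $X$, and either $\dim V\le2$, or $\dim V=3$ and $V$ dominates $X$. Let $F=\{3\mapsto3,\ 2\mapsto3,\ 1\mapsto2,\ 0\mapsto2\}$ and $m(s)=F(t(s))-t(s)$. Thus
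\[
m(s)=0,\,1,\,1,\,2\qquad\text{for}\qquad t(s)=3,\,2,\,1,\,0.
\]
The subcategories
\begin{align*}
\wDM^{\le F}(X)&=\{N\in DM^{coh}_{3,dom}(X)\mid s^*N\in\wDM^{\le m(s)}(k(s))\text{ for all }s\in X\},\\
\wDM^{>F}(X)&=\{N\in DM^{coh}_{3,dom}(X)\mid s^!N\in\wDM^{>m(s)}(k(s))\text{ for all }s\in X\}
\end{align*}
form a $t$-structure on $DM^{coh}_{3,dom}(X)$, with truncations $w_{\le F}$ and $w_{>F}$. For a non-empty regular open subscheme $j:U\hookrightarrow X$, the motive $j_*1_U$ belongs to $DM^{coh}_{3,dom}(X)$, and
\[
EM^F_X:=w_{\le F}\,j_*1_U
\]
does not depend on $U$. We write $\varepsilon:EM^F_X\to j_*1_U$ for the canonical morphism.
\end{para}

\subsection{Geometry}

\begin{para}\label{resolution}
Let $Z$ be the singular locus of $X$. By \cite{Hir} there is a composite $\pi:Y\to X$ of blow-ups with centres over $Z$, such that $Y$ is smooth and $\pi^{-1}(Z)$ is the support of a simple normal crossing divisor. Let $\nu_i:D_i\hookrightarrow Y$, $i\in I$, be the components of this divisor.

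Such a composite is the blow-up of a single ideal $\mathcal I$ whose zero set lies in $Z$ \cite[Tag 080B]{Sta}. The zero set is all of $Z$, because $Y$ is regular and $\pi$ is an isomorphism away from it. Therefore $\mathcal I\mathcal O_Y=\mathcal O_Y(L)$, where
\[
L=-\sum_{i\in I}a_iD_i\quad\text{is $\pi$-ample and all }a_i>0.
\]
We also write $L$ for multiplication by $c_1(\mathcal O_Y(L))$. Put $M=h_X(Y)\in DM^{coh}_{3,dom}(X)$.
\end{para}

\begin{para}\label{fibres}
For a non-generic point $s\in X$ put $n=n(s)=2-t(s)$. Note that
\begin{equation}\label{eq:nm}
n(s)\le m(s)\le n(s)+1.
\end{equation}
The closure in $Y$ of a component of $Y_s$ has dimension at most $2$, so $\dim Y_s\le n$.

Suppose that $n\ge1$, and let $I_s=\{i\in I\mid\pi(D_i)=\overline{\{s\}}\}$. This set is empty for all but finitely many $s$. For $i\in I_s$ let $S_i$ be the generic fibre of $D_i\to\overline{\{s\}}$. It is smooth and projective of dimension $n$ over $k(s)$. The $S_i$ are exactly the $n$-dimensional components of $Y_s$, since the closure of such a component is a divisor contracted by $\pi$. Put
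\[
S=S(s)=\coprod_{i\in I_s}S_i.
\]
For $i\in I_s$ and $j\in I\setminus\{i\}$, the fibre $S_{ij}$ of $D_i\cap D_j$ over $s$ is a smooth divisor on $S_i$, possibly empty. In $\Pic(S_i)$ we have
\begin{equation}\label{eq:relation}
a_i\,D_i|_{S_i}=-L|_{S_i}-\sum_{j\in I\setminus\{i\}}a_jS_{ij}.
\end{equation}

Let $\theta:h(S)\{-1\}\to h(S)$ be the stalk at $s$ of the matrix $(\res_{\nu_j}\circ\gys_{\nu_i})_{i,j\in I_s}$. By \ref{gysin}, its entry for $i=j$ is multiplication by the class of $D_i|_{S_i}$. Its entry for $i\ne j$ is pull-back from $S_i$ to $S_{ij}=S_{ji}$, followed by push-forward to $S_j$.
\end{para}

\begin{proposition}\label{negativity}
Let $0\le p<n=n(s)$. The composite
\[
h^p(S)\{p-n\}\longrightarrow h(S)\{p-n\}\xrightarrow{\ L^{n-1-p}\ }h(S)\{-1\}\xrightarrow{\ \theta\ }h(S)\longrightarrow h^{2n-p}(S)
\]
is an isomorphism of Chow motives over $k(s)$.
\end{proposition}

\begin{proof}
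The cases are $(n,p)=(1,0)$, $(2,0)$ and $(2,1)$. By Lemma \ref{detect} it suffices to show that
\[
\theta L^{n-1-p}:H^p(S)\to H^{2n-p}(S)
\]
is injective. This map is described by the varieties $S_i$, their divisors $S_{ij}$, and finitely many line bundles satisfying \eqref{eq:relation}. These data descend to a finitely generated subfield of $k(s)$, which embeds in $\C$. Since de Rham cohomology commutes with field extension, we may assume that the $S_i$ are complex projective manifolds, not necessarily connected. The kernel is then stable under complex conjugation and the Hodge decomposition. As $p\le1$, it is enough to show that the kernel contains no non-zero holomorphic $p$-form.

For a divisor class $\Gamma$ on $S_i$ and holomorphic $p$-forms $\beta,\gamma$ on $S_i$, put
\[
(\beta,\gamma)_\Gamma=(\sqrt{-1})^{p}\int_\Gamma\beta\wedge\overline\gamma\wedge c_1(L)^{n-1-p},\qquad \|\beta\|^2_\Gamma=(\beta,\beta)_\Gamma.
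\]
When $\Gamma=S_{ij}$, this depends only on the restrictions of the forms to $S_{ij}$, and we use the same notation for any holomorphic $p$-forms on $S_{ij}$. The class $c_1(L)$ is represented on $S_i$ by a K\"ahler form. Hence $\|\beta\|^2_{S_{ij}}\ge0$, and $\|\beta\|^2_L>0$ unless $\beta=0$.

Let $\alpha\ne0$ be a holomorphic $p$-form on $S$. Write $\alpha|_{S_i}=a_i\beta_i$ for $i\in I_s$, and put $\beta_j=0$ for $j\in I\setminus I_s$. Using the description of $\theta$ and the projection formula, and then \eqref{eq:relation}, we get
\begin{align*}
(\sqrt{-1})^{p}&\int_S\theta(L^{n-1-p}\alpha)\wedge\overline\alpha
=\sum_{i\in I_s}a_i^2\,(\beta_i,\beta_i)_{D_i|_{S_i}}+\sum_{i\in I_s}\ \sum_{j\in I\setminus\{i\}}a_ia_j\,(\beta_i,\beta_j)_{S_{ij}}\\
&=-\sum_{i\in I_s}a_i\|\beta_i\|^2_L-\sum_{i\in I_s}\ \sum_{j\in I\setminus\{i\}}a_ia_j\,(\beta_i,\beta_i-\beta_j)_{S_{ij}}\\
&=-\sum_{i\in I_s}a_i\|\beta_i\|^2_L-\sum_{\{i,j\}}a_ia_j\,\|\beta_i-\beta_j\|^2_{S_{ij}}\ <\ 0.
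\end{align*}
The last sum runs over the two-element subsets of $I$ which meet $I_s$. So $\alpha$ is not in the kernel.
\end{proof}

\section{Motivic intersection complex}

\subsection{Definitions and first results}

\begin{definition}[\cite{Wil}]\label{def:IC}
Let $j:U\hookrightarrow X$ be regular, open and dense. A \emph{motivic intersection complex} of $X$ is a motive $N\in DM(X)$ of weight $0$, with an isomorphism $j^*N\cong1_U$, such that restriction $\End(N)\to\End(1_U)$ is bijective.
\end{definition}

Apart from the weight, these properties of $EM^F_X$ follow directly from its definition, as observed in \cite{RV}.

\begin{proposition}\label{endomorphisms}
For every non-empty regular open subscheme $j:U\hookrightarrow X$, the morphism $j^*\varepsilon:j^*EM^F_X\to1_U$ is an isomorphism, and restriction $\End(EM^F_X)\to\End(1_U)$ is bijective.
\end{proposition}

\begin{proof}
Both halves of the $t$-structure are defined pointwise, so $j^*$ preserves them. Also $1_U\in\wDM^{\le F}(U)$. The cone of $j^*\varepsilon$ therefore lies in both $\wDM^{\le F}(U)$ and $\wDM^{>F}(U)$, so it is zero. By Lemma \ref{lifting} and adjunction, restriction is the composite of the bijections
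\[
\End(EM^F_X)\cong\Hom(EM^F_X,j_*1_U)\cong\Hom(j^*EM^F_X,1_U)\cong\End(1_U).\qedhere
\]
\end{proof}

\subsection{Splitting the motive of a resolution}

\begin{para}\label{pieces}
We define morphisms $A_q\xrightarrow{\sigma_q}M\xrightarrow{\rho_q}B_q$ in $DM(X)$ for $q=2,3,4$.

For each $i$ such that $\pi(D_i)$ is a curve, let $D_i\xrightarrow{f_i}C_i\to X$ be the Stein factorization. The curve $C_i$ is finite over $X$, and it is normal, hence smooth. Let $C$ be the disjoint union of these curves, and put
\[
A_2=B_2=h_X(C)\{-1\},\qquad\sigma_2=\sum_i\gys_{\nu_i}\circ\res_{f_i},\qquad\rho_2=(\gys_{f_i}\circ\res_{\nu_i})_i.
\]

For a closed point $s$ we have $S_i=D_i$ for $i\in I_s$, so $s_*h(S(s))=\bigoplus_{i\in I_s}h_X(D_i)$. For $q=3,4$ put
\[
A_q=\bigoplus_{s\text{ closed}}s_*h^{4-q}(S(s))\{2-q\},\qquad B_q=\bigoplus_{s\text{ closed}}s_*h^q(S(s)).
\]
These sums are finite. Let $\sigma_q$ be the inclusion of $h^{4-q}$ in $h$, followed by $L^{q-3}$ and then by the $\gys_{\nu_i}$. Let $\rho_q$ be given by the $\res_{\nu_i}$, followed by the projection onto $h^q$.

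Taking sums over $q$ gives $A\xrightarrow{\sigma}M\xrightarrow{\rho}B$, with $A$ and $B$ supported on $Z$.
\end{para}

\begin{proposition}\label{splitting}
The composite $\rho\sigma$ is an isomorphism. Hence there is a decomposition $M\cong P\oplus B$ in which $\rho$ is the second projection.
\end{proposition}

\begin{proof}
We show that the matrix $(\rho_{q'}\sigma_q)$ is triangular with invertible diagonal entries.

For $q=3,4$, the entry $\rho_q\sigma_q$ is the direct sum over the closed points of the isomorphisms of Proposition \ref{negativity} with $(n,p)=(2,4-q)$. Now let $t(s)=1$. The fibre of $C$ over $s$ is $\Spec H^0(S,\mathcal O_S)$, where $S=S(s)$. By \ref{murre}(b), the stalk of $\rho_2\sigma_2$ at $s$ is therefore the isomorphism of Proposition \ref{negativity} with $(n,p)=(1,0)$. So $\rho_2\sigma_2$ is invertible by Lemma \ref{curve}.

Let $q<q'$. By adjunction,
\[
\Hom(A_q,B_{q'})=\bigoplus_{s\text{ closed}}\Hom\bigl(s^*A_q\{1\},\,h^{q'}(S(s))\{1\}\bigr).
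\]
The source $s^*A_q\{1\}$ is $h^0((C_s)_{red})$ for $q=2$ and $h^1(S)$ for $q=3$. The target is isomorphic to $h^1(S)$ for $q'=3$ and to $h^0(S)\{-1\}$ for $q'=4$. By \eqref{eq:generators}, the source lies in $\wDM^{\le q-2}(k(s))$ and the target in $\wDM^{>q-2}(k(s))$. So the group vanishes.

Thus $\rho\sigma$ is invertible, and $\sigma(\rho\sigma)^{-1}$ is a section of $\rho$.
\end{proof}

\subsection{Comparison with Morel's truncation}
For a field $K$ and $0\le n\le2$, put
\[
\mathcal T_n(K)=\langle\,h^q(V)\mid V/K\text{ smooth projective of pure dimension}\le n,\ q\le n\,\rangle.
\]

\begin{lemma}\label{stalks}
For every non-generic point $s\in X$ we have $s^*P\in\mathcal T_{n(s)}(k(s))$.
\end{lemma}

\begin{proof}
Write $n=n(s)$ and $\mathcal T=\mathcal T_n(k(s))$. If $n=0$, then $Y_s$ is finite and $s^*P$ is a summand of $h(Y_s)\in\mathcal T$. Assume that $n\ge1$.

Let $g:V'\to V$ be a finite morphism of proper $k(s)$-schemes which is an isomorphism outside a closed subset $W\subset V$. The cone of $1_V\to g_*1_{V'}$ is supported on $W$, so proper base change gives
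\begin{equation}\label{eq:cone}
\operatorname{Cone}\bigl(h(V)\to h(V')\bigr)\cong\operatorname{Cone}\bigl(h(W)\to h(g^{-1}W)\bigr).
\end{equation}

We first note that $h(V)\in\mathcal T$ for every proper $V$ of dimension less than $n$. We may take $V$ reduced, and the claim is clear if $V$ is finite. Otherwise $\dim V=1$ and $n=2$. Then $\mathcal T$ contains the motives of all smooth projective curves, and we apply \eqref{eq:cone} to the normalization of $V$.

By \ref{fibres}, the finite morphism $S\to(Y_s)_{red}$ is an isomorphism outside a closed subset of dimension less than $n$. So by \eqref{eq:cone} the first arrow in
\[
s^*M=h(Y_s)\longrightarrow h(S)\longrightarrow\bigoplus_{q>n}h^q(S)
\]
has its cone in $\mathcal T$. The second arrow has its cone in $\mathcal T$ by definition. By the octahedral axiom the same holds for the composite.

If $n=1$, the composite is $s^*\rho$, whose cone is $s^*P[1]$. If $n=2$, it is $s^*(\rho_3,\rho_4)$, whose cone is $s^*(P\oplus B_2)[1]$. In both cases $s^*P\in\mathcal T$.
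\end{proof}

Put $Q=\DD_X(P)\{-3\}$. By \eqref{eq:dual}, dualizing $M\cong P\oplus B$ gives
\[
M\cong Q\oplus\DD_X(B)\{-3\}.
\]
Thus $P$ and $Q$ are both summands of $M$ with complements supported on $Z$. In particular they lie in $DM^{coh}_{3,dom}(X)$. If $j:U\hookrightarrow X$ is a non-empty regular open subscheme, then $U$ does not meet $Z$, so $j^*P=j^*Q=j^*M=1_U$.

\begin{corollary}\label{two summands}
The motive $P$ lies in $\wDM^{\le F}(X)$, and the cone of the unit $Q\to j_*j^*Q=j_*1_U$ lies in $\wDM^{>F}(X)$.
\end{corollary}

\begin{proof}
The generic stalk of $P$ is the unit motive, which lies in $\wDM^{\le0}$. At any other point $s$, we have $s^*P\in\wDM^{\le m(s)}(k(s))$ by Lemma \ref{stalks}, \eqref{eq:generators} and \eqref{eq:nm}. This proves the first claim.

The cone in the second claim belongs to $DM^{coh}_{3,dom}(X)$, because $Q$ and $j_*1_U$ do. It equals $i_*i^!Q[1]$, where $i$ is the inclusion of $X\setminus U$. So its costalk at $s$ is $0$ for $s\in U$ and $s^!Q[1]$ for $s\notin U$. In the latter case $s$ is non-generic, and with $n=n(s)$ formula \eqref{eq:dual} gives
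\[
s^!Q\cong(s^*P)^\vee\{-n-1\}.
\]
By Lemma \ref{stalks} and \ref{murre}(a), this lies in the thick subcategory generated by the motives
\[
h^q(V)^\vee\{-n-1\}\cong h^{2d-q}(V)\{-(n+1-d)\},\qquad d=\dim V\le n,\quad q\le n.
\]
Here $n+1-d\ge1$, and by \eqref{eq:nm}
\[
(2d-q)+2(n+1-d)=2n+2-q\ \ge\ n+2\ >\ m(s).
\]
Hence $s^!Q\in\wDM^{>m(s)}(k(s))$ by \eqref{eq:generators}.
\end{proof}

\subsection{\texorpdfstring{$EM^F_X$}{EM(F,X)} as a Chow motive}

\begin{theorem}\label{main}
Let $X$ be an irreducible variety of dimension $3$ over a field of characteristic $0$, and let $\pi:Y\to X$ be a resolution as in \ref{resolution}. Then $EM^F_X$ is a direct summand of $\pi_*1_Y$. In particular it has weight $0$, and it is the motivic intersection complex of $X$.
\end{theorem}

\begin{proof}
Let $u:M\to j_*j^*M=j_*1_U$ be the unit. Let $\iota_P:P\to M$ and $\iota_Q:Q\to M$ be the inclusions, and let $\pr:M\to P$ be the projection. The idempotent $\iota_P\circ\pr$ restricts to the identity on $U$, so $u\circ\iota_P\circ\pr=u$ by adjunction.

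By Corollary \ref{two summands}, the cone of $u\circ\iota_Q$ lies in $\wDM^{>F}(X)$. Since $EM^F_X\in\wDM^{\le F}(X)$, Lemma \ref{lifting} gives
\[
\phi:EM^F_X\to Q\qquad\text{with}\qquad u\circ\iota_Q\circ\phi=\varepsilon.
\]
By Corollary \ref{two summands} again, $P\in\wDM^{\le F}(X)$. Since the cone of $\varepsilon$ lies in $\wDM^{>F}(X)$, the same lemma gives
\[
\psi:P\to EM^F_X\qquad\text{with}\qquad\varepsilon\circ\psi=u\circ\iota_P.
\]
Then
\[
\varepsilon\circ(\psi\circ\pr\circ\iota_Q\circ\phi)=u\circ\iota_P\circ\pr\circ\iota_Q\circ\phi=u\circ\iota_Q\circ\phi=\varepsilon.
\]
By the injectivity in Lemma \ref{lifting}, $(\psi\circ\pr)\circ(\iota_Q\circ\phi)$ is the identity of $EM^F_X$. So $EM^F_X$ is a direct summand of $M=\pi_*1_Y$, and it has weight $0$ by \ref{DM}. The remaining conditions of Definition \ref{def:IC} hold by Proposition \ref{endomorphisms}.
\end{proof}

\end{document}
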